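\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_{\tau}}
\newcommand{\norm}[1]{\big\|#1\big\|}

\title{Step-ratio limits of the third-order variable-step\\
BDF time-stepping for diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao, Tang and Zhou proved that the variable-step BDF3 scheme for linear diffusion equations is mesh-robustly stable and convergent in the $L^2$ norm if the adjacent step ratios are less than $1.4877$. We raise this limit to $2.7$. If no ratio is smaller than $1/3$, we raise it to $R_*=3.4405\ldots$, and we show that $R_*$ is optimal. We also prove that the exact limit for the classical zero-stability estimate is the golden ratio, for ordinary differential equations as well as for diffusion equations; the best sufficient bound known for the former was $1.501$. The proofs use a sharp decay estimate of the discrete orthogonal convolution kernels and a discrete gradient structure for the second divided differences.
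\end{abstract}

\section{Introduction}

This paper asks how fast the time-steps of the three-step backward differentiation formula (BDF3) may grow without loss of stability. The model is the reaction-diffusion problem
\begin{align}\label{pde}
\partial_tu-\varepsilon\Delta u=\kappa(x)u+f(t,x),\qquad x\in\Omega,\quad 0<t<T,
\end{align}
on a bounded domain $\Omega$, with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Here $\varepsilon>0$ and $\kappa$ is bounded. We write $\kappa^{\pm}:=\max\{\pm\kappa,0\}$ and $\kappa^*:=\sup\kappa^+$, and $\|\cdot\|$ is the $L^2$ norm.

A mesh $0=t_0<\cdots<t_N=T$ has the steps $\tau_k:=t_k-t_{k-1}$, the largest step $\tau$ and the ratios $r_k:=\tau_k/\tau_{k-1}$. It is convenient to work with
\begin{align*}
a_n:=\frac{\tau_n}{\tau_n+\tau_{n-1}}=\frac{r_n}{1+r_n},\qquad
c_n:=\frac{\tau_n+\tau_{n-1}}{\tau_n+\tau_{n-1}+\tau_{n-2}}=\frac{a_{n-1}}{1-a_n+a_na_{n-1}}.
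\end{align*}
With $\dt u^n:=(u^n-u^{n-1})/\tau_n$, the BDF3 formula is
\begin{gather*}
D_3u^n=d_0^{(n)}\dt u^n+d_1^{(n)}\dt u^{n-1}+d_2^{(n)}\dt u^{n-2},\\
d_0^{(n)}=1+a_n+a_nc_n,\qquad d_2^{(n)}=r_nc_na_{n-1},\qquad d_1^{(n)}=1-d_0^{(n)}-d_2^{(n)}.
\end{gather*}
Given $u^0,u^1,u^2$ and $f^k:=f(t_k)$, the scheme reads
\begin{align}\label{scheme}
D_3u^k=\varepsilon\Delta u^k+\kappa u^k+f^k,\qquad 3\le k\le N.
\end{align}

Two kinds of stability estimates appear in the literature:
\begin{align}
\norm{u^n}&\le C\Big(\max_{0\le j\le2}\norm{u^j}+\sum_{j=3}^n\tau_j\norm{f^j}\Big),\label{zero}\\
\norm{u^n}&\le C\Big(\norm{u^2}+\tau\norm{\dt u^1}+\tau\norm{\dt u^2}+t_n\max_{3\le j\le n}\norm{f^j}\Big).\label{robust}
\end{align}
We call an estimate \emph{mesh-robust} if one constant $C$ serves for all meshes that obey the stated ratio bounds.

For ordinary differential equations (ODEs), \eqref{zero} is the classical zero-stability. Grigorieff \cite{Gr} showed that the ratio bound cannot exceed $R_0:=(1+\sqrt5)/2$. The bound $1.476$ is sufficient by Calvo, Grande and Grigorieff \cite{CGG}, and so is $1.501$ by Guglielmi and Zennaro \cite{GZ}. Li and Liao \cite{LL} obtained an ODE estimate of the type \eqref{robust} for $r_k<2.553$. They also observed that each single companion matrix is stable up to $R_*=3.4405\ldots$, the positive root of
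$$R^4-2R^3-4R^2-3R-1=0.$$

For parabolic problems, Calvo and Grigorieff \cite{CG} treated $r_k<1.199$, with a constant that grows exponentially with $\sum_k|r_k-r_{k-1}|$. Chen, Yu, Zhang and Zhang \cite{CYZZ} analyzed the Allen--Cahn equation for $r_k\le1.405$. The best result known to us is due to Liao, Tang and Zhou \cite{LTZ}, who proved the mesh-robust estimate \eqref{robust} and third-order convergence for $0<r_k<1.4877$. Their proof rests on the positive definiteness of the BDF3 kernels, which according to their own computations is lost near $1.69$.

We do not use this positive definiteness. Consider the following conditions on all ratios $r_k$, $k\ge2$:
\begin{center}
\textbf{(S1)} $\;0<r_k\le R:=2.7$;\qquad\qquad
\textbf{(S2)} $\;1/3\le r_k\le R$ for a fixed $R<R_*$.
\end{center}
Our results are as follows.
\begin{itemize}
\item Under either (S1) or (S2), the scheme \eqref{scheme} satisfies \eqref{robust} and is third-order convergent, both mesh-robustly (Theorems \ref{thm:stab} and \ref{thm:conv}). Under (S2) it also dissipates a modified energy (Theorem \ref{thm:energy}). The estimate \eqref{robust} fails at $R=R_*$ (Theorem \ref{thm:sharp}), so the upper limit in (S2) is optimal.
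\item The stronger estimate \eqref{zero} holds mesh-robustly if $0<r_k\le R<R_0$ (Theorem \ref{thm:zero}), and it fails for $R>R_0$. This closes the gap between $1.501$ and the golden ratio.
\item In the nonstiff case, \eqref{robust} holds on the whole range $0<r_k\le R<R_*$; see \eqref{ode}.
\end{itemize}
One case is left open. For \eqref{pde} with no lower bound on the ratios, we locate the exact limit for \eqref{robust} in $[2.7,R_*]$, but we do not prove that it equals $R_*$.

Section 2 studies the discrete orthogonal convolution kernels. Section 3 contains the energy estimates, and Section 4 derives the stability and convergence. The examples showing optimality are given in Section 5. Two longer computations are placed in the appendix.

\section{Decay of the discrete orthogonal convolution kernels}

From now on, $C$ denotes constants that depend only on $R$. The Newton form of the BDF3 formula is
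\begin{align}\label{newton}
D_3u^n=\dt u^n+\tau_n(s_n+\rho_n),\qquad
s_n:=\frac{\dt u^n-\dt u^{n-1}}{\tau_n+\tau_{n-1}},\qquad \rho_n:=c_n(s_n-s_{n-1}).
\end{align}
Put $d_i^{(n)}:=0$ for $i\ge3$. The discrete orthogonal convolution (DOC) kernels of \cite{LZ,LL} are determined by
\begin{align}\label{doc}
\sum_{i=j}^nd^{(n)}_{n-i}\vartheta^{(i)}_{i-j}=\delta_{nj},\qquad 3\le j\le n.
\end{align}
If $r_k\equiv R$, the product of the roots of $d_0\zeta^2+d_1\zeta+d_2$ is
\begin{align}\label{mu}
\mu(R)^2:=\frac{d_2}{d_0}=\frac{R^3(1+R)}{1+3R+4R^2+3R^3}.
\end{align}
The numerator of $\mu(R)^2-1$ is the quartic that defines $R_*$, and the numerator of $R^2\mu(R)^2-1$ is $(R^2-R-1)(R^2+R+1)^2$. In particular, $\mu(R_*)=1$ and $\mu(R_0)=1/R_0$.

The papers \cite{CGG,LL} measure all steps in one elliptic norm. We let the norm depend on the last ratio. Families of norms of this kind were used in \cite{CGP} for ratios that take finitely many values.

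\begin{theorem}\label{thm:doc}
Let $\hat R\in\{R_0,R_*\}$ and $R<\hat R$. There is a number $\theta\in(0,\mu(\hat R))$ such that, on every mesh with $0<r_k\le R$,
$$\big|\vartheta^{(n)}_{n-j}\big|\le3\,\theta^{n-j}\qquad\text{for $3\le j\le n$.}$$
\end{theorem}

\begin{proof}
Fix $j$. Let $v_n:=\vartheta^{(n)}_{n-j}$, $v_{j-1}:=0$, $g_n:=a_n(v_{n-1}-v_n)$ and $X_n:=(v_n,g_n)^T$. For $n>j$, \eqref{doc} says that $X_n=M(a_n,c_n)X_{n-1}$, where
$$M(a,c):=\frac1{1+a+ac}\begin{pmatrix}a(1+c)&-rc\\ a&arc\end{pmatrix},\qquad r=\frac a{1-a}.$$
Put $\alpha:=\hat R/(1+\hat R)$, $\hat c(a):=\alpha/(1-a+a\alpha)$, $\hat M:=M(\alpha,\hat c(\alpha))$ and $\mu:=\mu(\hat R)$. The quadratic form
$$Q(X):=v^2+\beta vg+\Gamma g^2,\qquad \beta:=(\hat R-1)\hat c(\alpha)-1,\quad \Gamma:=(\hat R+1)\hat c(\alpha),$$
is a multiple of $\det(X,\hat MX)$. Since $\det\hat M=\mu^2$, it satisfies $Q(\hat MX)=\mu^2Q(X)$. One finds $(\beta,\Gamma)\approx(-0.5,\,2.11803)$ for $R_0$ and $(1.29065,\,4.16779)$ for $R_*$. In both cases $Q$ is positive definite and $Q\ge0.9v^2$. Define
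$$V_a(X):=Q(X)+\tfrac13(1-a/\alpha)v^2,\qquad 0\le a\le\alpha.$$

We first treat the two extreme values of $c$. The quantity
$$V_a(M(a,0)X)=\frac{a^2}{(1+a)^2}\Big(1+\beta+\Gamma+\frac{1-a/\alpha}3\Big)v^2$$
increases with $a$. At $a=\alpha$ it equals $\mu^2v^2$ for $R_0$, and is at most $1.231v^2$ for $R_*$. On the other hand, $Q+v^2/3\ge1.233v^2$. Next, by Lemma \ref{lem:mono}, $V_a(M(a,\hat c(a))X)$ increases strictly with $a$ if $X\ne0$, and at $a=\alpha$ it equals $\mu^2Q(X)$. By compactness of the unit circle there is $\theta\in(0,\mu)$ such that, for all $a\le R/(1+R)$,
\begin{align}\label{two}
V_a(M(a,0)X)\le\theta^2\big(Q(X)+\tfrac13v^2\big),\qquad V_a(M(a,\hat c(a))X)\le\theta^2Q(X).
\end{align}

Now let $a=a_n$ and $c=c_n$, so that $c\le\hat c:=\hat c(a)$. Then
$$M(a,c)=(1-\nu)M(a,0)+\nu M(a,\hat c),\qquad
1\ge\nu:=\frac{c(1+a+a\hat c)}{\hat c(1+a+ac)}\ge\frac c{\hat c}\ge\frac{a_{n-1}}\alpha.$$
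The convexity of $V_a$ and \eqref{two} give
$$V_{a_n}(X_n)\le\theta^2\big(Q(X_{n-1})+\tfrac13(1-\nu)v_{n-1}^2\big)\le\theta^2V_{a_{n-1}}(X_{n-1}).$$
As $|v_j|,|g_j|\le1$, we have $V_{a_j}(X_j)<7$. Hence $0.9v_n^2\le7\theta^{2(n-j)}$, and the claim follows.
\end{proof}

Thus $\theta<1$ if $R<R_*$, and $\theta$ can be chosen with $R\theta<1$ as well if $R<R_0$. The weights $\omega_{n,j}:=\sum_{k=j}^n\tau_k\theta^{k-j}$ satisfy, for any $b_j\ge0$,
\begin{gather}
\omega_{n,j}\le\frac{\tau}{1-\theta},\qquad
\sum_{j=3}^n\omega_{n,j}b_j\le\frac1{1-\theta}\sum_{k=3}^n\tau_k\max_{3\le j\le k}b_j,\label{w1}\\
\omega_{n,j}\le\frac{\tau_j}{1-R\theta}\qquad\text{if $R<R_0$.}\label{w2}
\end{gather}
For an arbitrary sequence $y^n$, we solve for $\dt y^k$ by \eqref{doc} and sum over $k$ to get
\begin{align}\label{ode}
|y^n|\le|y^2|+C\omega_{n,3}\big(|\dt y^1|+|\dt y^2|\big)+3\sum_{j=3}^n\omega_{n,j}|D_3y^j|.
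\end{align}
For the equation $D_3y^j=f^j$, this proves \eqref{robust} when $R<R_*$ and the zero-stability \eqref{zero} when $R<R_0$. The next two sections extend \eqref{ode} to the stiff problem.

\section{Gradient structure and energy stability}

\subsection{Discrete gradient structure}

The gradient structure in \cite{LTZ} comes from testing the scheme with $u^n-u^{n-1}$. We first take the difference of the scheme at two levels, and then test with $\dt u^n-\dt u^{n-1}$. By \eqref{newton}, $\dt D_3u^n$ equals
$$L_n:=2s_n+\rho_n+(s_n-s_{n-1}-\rho_{n-1})/r_n.$$

\begin{lemma}\label{lem:dgs}
Let $G_k:=\tau_k(\gamma\rho_k^2+6s_k^2)$. Assume that
\begin{center}
{\rm(a)} $\gamma=2$ and $1/3\le r_n\le2.7$,\quad or\quad {\rm(b)} $\gamma=1.9$ and $1/3\le r_{n-1},r_n\le3.45$.
\end{center}
Then, for all real $s_n,s_{n-1},\rho_{n-1}$ and for $\rho_n=c_n(s_n-s_{n-1})$,
$$2(\tau_n+\tau_{n-1})s_nL_n\ge G_n-G_{n-1}.$$
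\end{lemma}

\begin{proof}
Write $r=r_n$, $\ell=1/r$, $c=c_n$, $s=s_n$ and $\delta=s_n-s_{n-1}$. The left side minus the right side, divided by $\tau_{n-1}$, is
$$\gamma\Big(\rho_{n-1}-\frac{1+\ell}\gamma s\Big)^2+F,\qquad F:=F_{11}s^2+2F_{12}s\delta+F_{22}\delta^2,$$
where
$$F_{11}=10-2r-(1+\ell)^2/\gamma,\qquad F_{12}=(1+r)c+\ell-5,\qquad F_{22}=6-\gamma rc^2.$$
Regard $r,\ell,c$ as independent variables. Then $F$ is concave in $(r,\ell)$, and it is concave in $c$. Let $\bar R=2.7$ in case (a) and $\bar R=3.45$ in case (b). The point $(r,1/r)$ lies in the triangle with the vertices $(1/3,3)$, $(1/3,1/\bar R)$ and $(\bar R,1/\bar R)$. Moreover, $c\in[0,1]$ in case (a) and $c\in[0.3,0.94]$ in case (b). It is therefore enough to check the extreme points. Table \ref{tab} shows that $F_{11}>0$ and $F_{11}F_{22}>F_{12}^2$ at each of them.
\end{proof}

\begin{table}[htb]
\centering\small
\caption{The triples $(F_{11},|F_{12}|,F_{22})$. The middle entry is rounded up, the others down.}\label{tab}
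\begin{tabular}{ccccc}
\toprule
$(r,\ell)$&(a), $c=0$&(a), $c=1$&(b), $c=0.3$&(b), $c=0.94$\\
\midrule
$(1/3,3)$&$(1.33,2,6)$&$(1.33,0.67,5.33)$&$(0.91,1.60,5.94)$&$(0.91,0.75,5.44)$\\
$(1/3,1/\bar R)$&$(8.39,4.63,6)$&$(8.39,3.30,5.33)$&$(8.45,4.32,5.94)$&$(8.45,3.46,5.44)$\\
$(\bar R,1/\bar R)$&$(3.66,4.63,6)$&$(3.66,0.93,0.60)$&$(2.22,3.38,5.41)$&$(2.22,0.53,0.20)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Energy dissipation law}

Let $A:=-\varepsilon\Delta+\kappa^-$ with the Dirichlet condition. This operator is self-adjoint and positive definite. If $\kappa\le0$ and $f\equiv0$, the energy $\|A^{1/2}u\|^2$ of the exact solution equals $\|A^{-1/2}\partial_tu\|^2$. We discretize the second expression, whereas \cite{LTZ} uses the first.

\begin{theorem}\label{thm:energy}
Let $\kappa\le0$, $f\equiv0$ and $1/3\le r_k\le3.45$. With $s_n,\rho_n$ from \eqref{newton}, the modified energy
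$$\mathcal E^n:=\norm{A^{-1/2}\dt u^n}^2+\tau_n\Big(1.9\norm{A^{-1}\rho_n}^2+6\norm{A^{-1}s_n}^2\Big)$$
of the scheme \eqref{scheme} satisfies $\mathcal E^n\le\mathcal E^{n-1}$ for $n\ge4$.
\end{theorem}

\begin{proof}
The scheme gives $L_n+A\dt u^n=0$. Take the inner product with
$$2A^{-2}(\dt u^n-\dt u^{n-1})=2(\tau_n+\tau_{n-1})A^{-2}s_n.$$
For the first term, apply Lemma \ref{lem:dgs}(b) pointwise to the sequence $A^{-1}u^k$. For the second, use $2x(x-y)\ge x^2-y^2$.
\end{proof}

\subsection{Boundedness for the test equation}

Consider the scalar equation $D_3u_n+\lambda u_n=0$ with $\lambda>0$. After rescaling the time we have $\lambda=1$ and the steps $h_n=\lambda\tau_n$. For any real sequence $u_n$, set
$$w_n:=\frac{u_{n-1}-u_n}{h_n},\quad s_n:=\frac{w_{n-1}-w_n}{h_n+h_{n-1}},\quad
\sigma_n:=\frac{w_n-u_n}{h_n},\quad \rho_n:=\sigma_n-s_n.$$
These definitions imply
\begin{align}\label{id}
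(1-a_n)\sigma_{n-1}=s_n+a_n(\sigma_n-w_n),\qquad\text{that is,}\quad w_n=L_n.
\end{align}
The test equation at the level $n$ is exactly the relation $\rho_n=c_n(s_n-s_{n-1})$. Define
$$q_n:=2\rho_n^2+6s_n^2,\qquad E_n:=w_n^2+h_nq_n+\tfrac{15}8h_n^2s_n^2,\qquad
\mathcal N_n:=\max\{E_n,u_n^2,u_{n-1}^2\}.$$
When the step is cut abruptly, $E_n$ is close to $u_{n-1}^2$ and may exceed $E_{n-1}$. This is why we use the maximum $\mathcal N_n$.

Suppose that $\mathcal N_n\le1$, and omit the index $n$. We claim that
\begin{align}
3w(u-w)^2&\le2(1-u)(1-w^2)\qquad\text{if $w\ge0$,}\label{lf1}\\
w(u-w)&\le1-u^2.\label{lf2}
\end{align}
Indeed, $q\ge\frac32\sigma^2$ gives $\frac32(u-w)^2\le h(1-w^2)$. Together with $hw\le1-u$, this proves \eqref{lf1}. For \eqref{lf2}, by symmetry only the case $0<w<u$ needs a proof. If $u-w\le2(1-u)$, use $2w\le1+u$. Otherwise $1-w\le\frac32(u-w)$, and \eqref{lf1} gives $w(u-w)\le(1-u)(1+w)\le1-u^2$.

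\begin{lemma}\label{lem:E}
Assume {\rm(S1)} and the test equation at the level $n$. If $\mathcal N_{n-1}\le1$, then $E_n\le1$.
\end{lemma}

\begin{proof}
We omit the index $n$, and write $k=h_{n-1}$ and $H=h+k$. If $r_n\ge1/3$, then \eqref{id}, Lemma \ref{lem:dgs}(a) and $H^2\ge\frac{15}8h^2$ yield
$$E_{n-1}\ge(w+Hs)^2+kq_{n-1}\ge w^2+H^2s^2+hq\ge E.$$

Let $r_n<1/3$, so that $a<1/4$. Put $U:=u_{n-1}$ and $e:=k\sigma_{n-1}=w_{n-1}-U$. We have
$$(U+e)^2+kq_{n-1}\le1,\qquad U^2+\tfrac12Ue+\tfrac12kq_{n-1}\le1,\qquad U^2\le1,$$
where the second inequality follows from the first and \eqref{lf2}. Their convex combination with the weights $12a^2$, $12a(1-4a)$ and $(1-6a)^2$ is
$$(U+3ae)^2+3a^2e^2+\nu hq_{n-1}\le1,\qquad \nu:=6(1-a)(1-2a).$$
By \eqref{id}, $U+3ae=w+Z$ with
$$Z=Hs-(1-3a)e=h\big[3s+(1-3a)(w-\sigma)\big].$$
Since $3a^2+(1-3a)^2\le1$, the Cauchy--Schwarz inequality applied to $Hs=Z+(1-3a)e$ gives $Z^2+3a^2e^2\ge3h^2s^2$. It remains to prove that
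$$W:=2w\big[3s+(1-3a)(w-\sigma)\big]+\nu q_{n-1}-q\ge0.$$

For every real $b$,
$$q_{n-1}=3b\sigma_{n-1}-\tfrac32b^2+2(\rho_{n-1}-\tfrac34b)^2+6\eta^2,\qquad \eta:=\tfrac14b-s_{n-1}.$$
Choose $b=s/(1-2a)$. From \eqref{id}, $(1-a)/(1-2a)\le1+2a$ and $6\nu\ge27/2$ we obtain
$$\nu q_{n-1}\ge9s^2+18as(\rho-w)+\tfrac{27}2\eta^2.$$
In the resulting bound for $W$, the terms containing $w$ add up to
$$2(1-3a)(w^2+2sw-w\rho)\ge-2(1-3a)(s-\rho/2)^2.$$
With $p:=1+6a\in[1,5/2]$, it follows that
$$W\ge p(s^2+2s\rho)-\tfrac52\rho^2+\tfrac{27}2\eta^2.$$
Finally, $\rho=c(s-s_{n-1})=ms+\xi$, where $m=c\big(1-\frac1{4(1-2a)}\big)\in[0,3/4]$ and $\xi=c\eta$. As $|\xi|\le|\eta|$,
$$W\ge\big[p(1+2m)-\tfrac52m^2\big]s^2+2\big(p-\tfrac52m\big)s\xi+11\xi^2\ge s^2-5|s\xi|+11\xi^2\ge0.$$
This finishes the proof.
\end{proof}

The bound for the solution itself is proved in Appendix \ref{app:u}.

\begin{lemma}\label{lem:u}
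Assume {\rm(S1)} and the test equation at the levels $n-1$ and $n$. If $\mathcal N_{n-2}\le1$ and $\mathcal N_{n-1}\le1$, then $|u_n|\le1$.
\end{lemma}

\begin{lemma}\label{lem:hom}
Assume {\rm(S1)} or {\rm(S2)}, and let the test equation hold at all levels $n>m$. Then
$$u_n^2\le C\max\{\mathcal N_m,u_{m+1}^2\}\qquad\text{for $n\ge m$.}$$
\end{lemma}

\begin{proof}
By homogeneity, let the maximum be at most one. Under (S1), Lemmas \ref{lem:E} and \ref{lem:u} give $\mathcal N_n\le1$ by induction. Under (S2), \eqref{id} and Lemma \ref{lem:dgs}(b) show that $w_n^2+h_n(1.9\rho_n^2+6s_n^2)$ does not increase. So $|w_n|\le1$ for $n\ge m$, and $u_n=d_0^{(n)}w_n+d_1^{(n)}w_{n-1}+d_2^{(n)}w_{n-2}$ is bounded for $n\ge m+2$.
\end{proof}

\section{Stability and convergence analysis}

\subsection{Response to a single impulse}

The energy $E_m$ contains the factor $1/h_m$, so Lemma \ref{lem:hom} is of use only when $h_m$ is not small. We apply Theorem \ref{thm:doc} until such a step occurs.

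\begin{lemma}\label{lem:green}
Assume {\rm(S1)} or {\rm(S2)}. Let $\lambda>0$, $j\ge3$, $u_k=\xi$ for $k<j$, and $D_3u_k+\lambda u_k=\eta\,\delta_{kj}$ for $k\ge j$. Then, with $C$ independent of $\lambda$,
$$|u_n|\le C\big(|\xi|+\omega_{n,j}|\eta|\big)\qquad\text{for $n\ge j$.}$$
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$, which replaces $\tau_k$ by $h_k$ and $\eta$ by $\eta/\lambda$. Fix $n$. By linearity it suffices to prove $|u_n|\le C\omega$ in two cases:
$$(\xi,\eta)=(1,0),\quad\omega:=1;\qquad\qquad(\xi,\eta)=(0,1),\quad\omega:=\sum_{k=j}^nh_k\theta^{k-j}.$$
With $d_i=d_i^{(k)}$, the defect $e_k:=u_k-w_k$ satisfies $e_{j-1}=e_{j-2}=\xi$ and
\begin{gather}
d_0e_k+d_1e_{k-1}+d_2e_{k-2}=\eta\delta_{kj}+(d_1+d_2)h_kw_k+d_2h_{k-1}w_{k-1},\nonumber\\
(1+h_k)u_k=u_{k-1}+h_ke_k.\label{ue}
\end{gather}
By Theorem \ref{thm:doc}, there is $C_0=C_0(R)\ge1$ such that
\begin{align}\label{ek}
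|e_k|\le C_0\theta^{k-j}+C_0\sum_{i=j}^k\theta^{k-i}h_i|w_i|.
\end{align}

Put $\epsilon:=(1-\theta)/(4C_0)$. Let $m$ be the first index in $[j,n]$ with $h_m>\epsilon$, and let $m=n+1$ if there is none. In both cases $\sum_{i=j}^{m-1}h_i\theta^{i-j}\le\omega$. Let $B\ge0$ be the least number such that $|e_k|\le C_0\theta^{k-j}+B$ for $j\le k<m$. For these $k$, \eqref{ue} gives
$$|u_k|\le|\xi|+B+C_0\omega,\qquad |w_k|\le C_0\theta^{k-j}+2B+C\omega.$$
Inserting this into \eqref{ek} yields $B\le C\omega+B/2$. Hence $B\le C\omega$, which settles the case $m=n+1$.

If $m\le n$, then $\theta^{m-j}\le\omega/\epsilon$. Thus $|u_{m-1}|$, $|w_{m-1}|$, $|w_{m-2}|$ and $|\eta\delta_{mj}|$ are at most $C\omega$. The equation
$$(d_0+h_k)w_k=u_{k-1}-\eta\delta_{kj}-d_1w_{k-1}-d_2w_{k-2}$$
then gives $(1+h_k)|w_k|+|u_k|\le C\omega$ for $k=m,m+1$. In particular $h_m(|\sigma_m|+|s_m|)\le C\omega$. Since $h_m>\epsilon$, we get $\mathcal N_m\le C\omega^2$, and Lemma \ref{lem:hom} applies.
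\end{proof}

\subsection{$L^2$ norm stability}

\begin{theorem}\label{thm:stab}
Assume {\rm(S1)} or {\rm(S2)}. There is $K\ge1$, depending only on $R$, such that if $2K\kappa^*\tau\le1$, the solution of \eqref{scheme} satisfies
$$\norm{u^n}\le2K\exp(2K\kappa^*t_{n-1})\Big(\norm{u^2}+\tau\norm{\dt u^1}+\tau\norm{\dt u^2}+t_n\max_{3\le j\le n}\norm{f^j}\Big)$$
for $3\le n\le N$. If $\kappa\le0$, there is no restriction on $\tau$ and no exponential factor.
\end{theorem}

\begin{proof}
The scheme is uniquely solvable because $d_0^{(n)}/\tau_n>\kappa^*$. Write it as $D_3u^k+Au^k=f^k+\kappa^+u^k$. Replacing $u^0$ and $u^1$ by $u^2$ changes only the right sides at $k=3,4$, by bounded multiples of $\dt u^1$ and $\dt u^2$. By linearity, $u^n$ is then the response to the constant starting values plus the responses to the single right sides. We expand each response in the eigenfunctions of $A$, and apply Lemma \ref{lem:green} and Parseval's identity. Since $\omega_{n,4}\le\omega_{n,3}/\theta$, this gives
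\begin{align}\label{master}
\norm{u^n}\le C\Big(\norm{u^2}+\omega_{n,3}\big(\norm{\dt u^1}+\norm{\dt u^2}\big)+\sum_{j=3}^n\omega_{n,j}\big(\norm{f^j}+\kappa^*\norm{u^j}\big)\Big).
\end{align}
Let $B_n$ be the last bracket in the statement, which is nondecreasing in $n$, and let $U_n:=\max_{3\le k\le n}\|u^k\|$. By \eqref{w1},
$$U_n\le KB_n+K\kappa^*\sum_{k=3}^n\tau_kU_k.$$
The term $k=n$ is absorbed into the left side, and the discrete Gr\"onwall inequality gives the result.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $0<r_k\le R<(1+\sqrt5)/2$. There is $K\ge1$, depending only on $R$, such that if $2K\kappa^*\tau\le1$, then
$$\norm{u^n}\le2K\exp(2K\kappa^*t_{n-1})\Big(\max_{0\le j\le2}\norm{u^j}+\sum_{j=3}^n\tau_j\norm{f^j}\Big)\qquad\text{for $3\le n\le N$.}$$
\end{theorem}

\begin{proof}
Condition (S1) holds, and we may use \eqref{master} with the number $\theta$ that Theorem \ref{thm:doc} provides for $\hat R=R_0$. By \eqref{w2}, $\omega_{n,j}\le C\tau_j$, and in particular $\omega_{n,3}\le C\min\{\tau_1,\tau_2\}$. The rest of the previous proof is unchanged.
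\end{proof}

\subsection{$L^2$ norm convergence}

The error $\tilde u^n:=u(t_n)-u^n$ solves \eqref{scheme} with $f^j$ replaced by
$$D_3u(t_j)-\partial_tu(t_j)=-\tau_j(t_j-t_{j-2})(t_j-t_{j-3})\,u[t_j,t_j,t_{j-1},t_{j-2},t_{j-3}].$$
The norm of this divided difference is at most $\frac1{24}\max_t\|\partial_t^4u\|$. Theorem \ref{thm:stab} therefore gives the following estimate.

\begin{theorem}\label{thm:conv}
Let $u\in C^4([0,T];L^2(\Omega))$ solve \eqref{pde}. Under the assumptions of Theorem \ref{thm:stab},
$$\norm{\tilde u^n}\le2K\exp(2K\kappa^*t_{n-1})\Big(\norm{\tilde u^2}+\tau\norm{\dt\tilde u^1}+\tau\norm{\dt\tilde u^2}+\frac{t_n\tau^3}4\max_{0\le t\le T}\norm{\partial_t^4u}\Big)$$
for $3\le n\le N$.
\end{theorem}

\section{Examples on geometric meshes}

Geometric meshes show that the limits $R_*$ and $R_0$ cannot be raised. Part (iii) below is the classical example of \cite{Gr}.

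\begin{theorem}\label{thm:sharp}
Let $\kappa=0$, and consider the meshes with $1\le r_k\le R$ and arbitrarily small $\tau$. No mesh-independent constant is possible in
\begin{itemize}
\item[\rm(i)] the stability estimate \eqref{robust}, if $R\ge R_*$;
\item[\rm(ii)] the error estimate of Theorem \ref{thm:conv}, if $R>R_*$;
\item[\rm(iii)] the stability estimate \eqref{zero}, if $R>R_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $n$. Take $\tau_k=\epsilon R^k$ for $k\le n$ and keep the step constant afterwards, where $\epsilon\to0$ through values for which the mesh ends at $T$. Let $u^k=y^k\phi$ and $f^k=\epsilon^{-1}b^k\phi$ with a normalized eigenfunction $\phi$ of $A$. Rescale the time by $\epsilon$. In the limit, each estimate implies the same estimate, with the same constant, for $D_3y^k=b^k$ on the mesh $\tau_k=R^k$, $k\le n$. For (ii) we use the exact solution $u=0$.

(i) It suffices to take $R=R_*$. Then $d_2=d_0$ and $d_1=1-2d_0$. The characteristic roots are $e^{\pm\mathrm i\psi}$ with $0<\psi<\pi$, and the DOC kernels
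$$\vartheta_k=\frac{\sin((k+1)\psi)}{d_0\sin\psi}$$
are not absolutely summable. Take zero starting values and $b^j=\operatorname{sgn}\vartheta_{n-j}$. Then $y^n-y^{n-1}=\tau_n\sum_{k=0}^{n-3}|\vartheta_k|$, while $t_n\le2\tau_n$. This contradicts \eqref{robust} for large $n$.

(ii), (iii) By \eqref{mu}, one characteristic root has modulus at least $\mu(R)$. So $D_3y^k=0$ has a real solution with $\limsup_n|\dt y^n|/\mu(R)^n>0$. If $R>R_*$, then $\mu(R)>1$ and $|y^n-y^{n-1}|/\tau_n$ is unbounded. If $R>R_0$, then $R\mu(R)>1$ and $|y^n-y^{n-1}|$ is unbounded.
\end{proof}

We expect that the lower bound $1/3$ in (S2) can be removed, but we have no proof. There is little room for one. For the test equation on the five-periodic mesh $h,R_*h,\dots,R_*^4h,h,\dots$ with $h=0.1$, a direct evaluation gives an amplification of about $0.95$ per period.

\appendix
\section{Technical results}

\subsection{Monotonicity used in Theorem \ref{thm:doc}}

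\begin{lemma}\label{lem:mono}
In the notation of the proof of Theorem \ref{thm:doc}, for every $X\ne0$ the function $a\mapsto V_a(M(a,\hat c(a))X)$ is strictly increasing on $(0,\alpha]$.
\end{lemma}

\begin{proof}
Let $X=(v_0,g_0)^T$, $(v,g)^T=M(a,\hat c(a))X$ and $b=a\hat c(a)$. The matrix is invertible, so $(v,g)\ne0$. We have
$$(1+a+b)v=(a+b)v_0-\frac{b}{1-a}g_0,\qquad g=a(v_0-v).$$
Let a dot denote $a(1-a)\frac{\mathrm d}{\mathrm da}$. Then $\dot b=b(1-b)$, and differentiation gives
$$\dot v=\frac{(1+a-b)v-2ag}{1+a+b}=\frac{(1-\bar\alpha a^2)v-2a(1-\bar\alpha a)g}{D},\qquad \dot g=(1-a)g-a\dot v,$$
where $\bar\alpha:=1-\alpha$ and $D:=1+2\alpha a-\bar\alpha a^2>0$. With $z:=a/\alpha\in(0,1]$,
$$\dot V=\Big[\Big(\frac{8-2z}3-a\beta\Big)v+(\beta-2a\Gamma)g\Big]\dot v+(1-a)\Big(2\Gamma g^2+\beta vg-\frac z3v^2\Big).$$
Thus $D\dot V=p_1v^2-p_2vg+p_3g^2$. With coefficients rounded to four decimals, for $\hat R=R_0$,
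\begin{align*}
p_1&=2.6667-0.6910z-0.4377z^2+0.2582z^3-0.0301z^4,\\
p_2&=1+5.9872z-1.6022z^2-0.2325z^3,\\
p_3&=4.2361+1.2361z+0.4721z^2-0.3820z^3,
\end{align*}
and for $\hat R=R_*$,
\begin{align*}
p_1&=2.6667-2z-0.5025z^2+0.5805z^3-0.0349z^4,\\
p_2&=-2.5813+10.0411z-1.7541z^2-0.5577z^3,\\
p_3&=8.3356+1.5496z+1.4758z^2-0.8731z^3.
\end{align*}
In both cases $p_1$ decreases on $[0,1]$, $p_2$ and $p_3$ increase, and $|p_2|<5.16$. For $R_0$ we get $p_1p_3>1.76\cdot4.23$. For $R_*$ we get $p_1p_3>1.11\cdot8.33$ on $[0,3/4]$ and $p_1p_3>0.70\cdot9.95$ on $[3/4,1]$. Hence $4p_1p_3>27>p_2^2$, and $\dot V>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:u}}\label{app:u}

Here $R=2.7$, so that $a_k\le\bar a:=27/37$ and $c_k\le\bar c:=999/1099$. Put
$$d:=1+\bar a(1+\bar c)\approx2.39306,\qquad J:=d+(d-1)R\approx6.15432,\qquad S:=J+\bar a\bar cR^2=10.99.$$
With $h=h_k$, $c=c_k$ and $d_0=d_0^{(k)}$, the test equation at the level $k$ gives
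\begin{align}
(d_0+h)(w_{k-1}-w_k)&=(1+h)w_{k-1}-u_{k-1}+chs_{k-1},\label{stepw}\\
(d_0+h)u_k&=d_0u_{k-1}-(d_0-1)hw_{k-1}+ch^2s_{k-1}.\label{stepu}
\end{align}
Write $x=h_{n-2}$, $y=h_{n-1}$ and $z=h_n$. By symmetry it suffices to prove $u_n\le1$. The first two steps reduce this to the largest steps $z=Ry$ and $y=Rx$.

\medskip\noindent\emph{Step 1.} Let $u,w,s$ refer to the level $n-1$, and let $a=a_n$, $c=c_n$. By \eqref{stepu}, $u_n\le1$ is equivalent to
$$c(y+z)s-(1+c)w\le\frac1a+(1-u)\frac{1/a+1+c}z.$$
This is affine in $c$ and true for $c=0$, so we may take $c=\bar c$. The right side decreases with $z$, because $1/a=1+y/z$. It is therefore enough to prove
\begin{align}\label{B1}
du-(d-1)Ryw+\bar cR^2y^2\max\{s,0\}\le d+Ry.
\end{align}

Suppose that $s\le0$. If $w\ge-0.71$, then \eqref{B1} is clear. If $m:=-w>0.71$, then \eqref{lf1}, applied to $(-u,m)$, gives
$$3m(m+u)^2\le2(1+u)(1-m^2).$$
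For $u\ge0$ this would imply $3m^3\le2(1-m^2)$, which is false. So $u<0$ and $ym=u-u_{n-2}\le1$. Now \eqref{B1} follows from $(d-2)R\le d$. It remains to prove \eqref{B1} with $s$ in place of $\max\{s,0\}$.

\medskip\noindent\emph{Step 2.} From now on, $u,w,s,\rho$ refer to the level $n-2$, and $a=a_{n-1}$, $c=c_{n-1}$. By \eqref{stepw}, the required inequality is
\begin{align}\label{B2}
du-Jyw+y(J+\bar cR^2a)\,\frac{(1+y)w-u+cys}{1+y+a(1+c)}\le d+Ry.
\end{align}
The left side is linear-fractional in each of $a$ and $c$, so it suffices to consider $a\in\{0,\bar a\}$ and $c\in\{0,\bar c\}$.

For $a=0$ the left side is
$$\Big(d-\frac{Jy}{1+y}\Big)u+\frac{Jcy^2s}{1+y}.$$
The first term is at most $d+0.8y$, because $Jy/(1+y)\le2d+0.8y$. The second is at most $1.9y$, because $s^2\le1/(6x)\le0.45/y$ and $1+y\ge2\sqrt y$. Thus \eqref{B2} holds.

For $a=\bar a$, put $d':=1+\bar a(1+c)$. Then \eqref{B2} becomes $\Pi(y):=\pi_0+\pi_1y+\pi_2y^2\ge0$, where
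\begin{gather*}
\pi_0=dd'(1-u)\ge0,\qquad \pi_1=d+Rd'+(S-d)u+(Jd'-S)w,\\
\pi_2=R-(S-J)w-Scs.
\end{gather*}
Step 3 shows that $\Pi(Rx)\ge0$. This gives $\Pi(y)\ge0$ for $y\le Rx$ if $\pi_1\ge0$, when $\Pi(y)/y^2$ is nonincreasing, and also if $\pi_2\le0$, when $\Pi$ is concave. Suppose then that $\pi_1<0<\pi_2$.
\begin{itemize}
\item If $c=0$, then $\pi_1\approx7.063+8.597u-0.345w$. Hence $u<-0.78$, $\pi_0>7.3$ and $|\pi_1|<1.9$. For such $u$, \eqref{lf1} forces $w<0.53$. So $\pi_2>0.13$ and $4\pi_0\pi_2>\pi_1^2$.
\item If $c=\bar c$, then $\pi_1\approx8.854+8.597u+3.738w$. Hence $w<0$, $u<-0.59$, $\pi_0>9.1$ and $|\pi_1|<3.74|w|$. We may assume $\pi_0+\pi_1y<0$. Then $x\ge y/R>0.9/|w|$, so that $s^2<|w|/5.4$. It follows that $\pi_2>2.7+4.8|w|-4.3|w|^{1/2}>1.7$, and again $4\pi_0\pi_2>\pi_1^2$.
\end{itemize}
In both cases $\Pi(y)\ge0$.

\medskip\noindent\emph{Step 3.} Substituting $u=w-x(\rho+s)$, we get $\Pi(Rx)=P_0-(P_1w+xP_2\rho+xP_3s)$ with
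\begin{align*}
P_0&=(d'+Rx)(d+R^2x),& P_1&=-P_2+(S-Jd')Rx+(S-J)R^2x^2,\\
P_2&=(S-d)Rx-dd',& P_3&=P_2+ScR^2x.
\end{align*}
The hypothesis $\mathcal N_{n-2}\le1$ gives
$$u_{n-3}=(1+x)w-x\rho-xs\le1,\qquad w^2+2x\rho^2+x\big(6+\tfrac{15}8x\big)s^2\le1.$$
Use the first inequality with the multiplier $\nu:=28\max\{x-2,0\}<P_0$, and the second with the Cauchy--Schwarz inequality. We find that $\Pi(Rx)\ge0$ whenever
$$\Psi:=(P_0-\nu)^2-\big(P_1-\nu(1+x)\big)^2-\frac x2(P_2+\nu)^2-\frac{x(P_3+\nu)^2}{6+15x/8}\ge0.$$
The function $(6+15x/8)\Psi/x$ is a quartic in $x$ for $x\le2$, and a quartic in $\xi=x-2$ for $x\ge2$. Rounding its coefficients downward gives these lower bounds:
\begin{align*}
c=0,\ x\le2:&\quad 1985-176x+11464x^2-1284x^3-1604x^4,\\
c=\bar c,\ x\le2:&\quad 3800-1201x+7801x^2+530x^3-1604x^4,\\
c=0,\ x\ge2:&\quad 11563+14391\xi+3050\xi^2+3757\xi^3+627\xi^4,\\
c=\bar c,\ x\ge2:&\quad 11191-6978\xi-3555\xi^2+4414\xi^3+627\xi^4.
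\end{align*}
In the first two lines, the constant dominates the linear term, and the quadratic term dominates the negative terms of higher order. The third line has positive coefficients. The fourth is positive because $\xi\le1+\xi^3/6$ and $\xi^2\le1+\xi^3/2$. This proves Lemma \ref{lem:u}.\qed

\end{document}
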